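\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Co}{\mathrm{Co}_0}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}

\title{Mirror pairs of K3 surfaces with non-symplectic automorphism and the Leech lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the relation between symplectic symmetries of K3 surfaces and the Conway group to non-symplectic symmetries. Let a finite group of isometries of the Mukai lattice rotate two orthogonal positive planes. We show that the action is isomorphic at every prime to an action on a Niemeier lattice if and only if the two rotations have the same kernel. Under explicit conditions this lattice can be taken to be the Leech lattice. The result applies to mirror pairs of K3 surfaces with non-symplectic automorphism. In particular, for each of Arnold's strangely dual pairs, the sum of the two monodromies is, at every prime, an automorphism of the Leech lattice. This explains an observation of K.~Saito.
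\end{abstract}

\keywords{K3 surfaces, mirror symmetry, non-symplectic automorphisms, Niemeier lattices, Conway group}
\subjclass[2020]{Primary 14J28, 14J33; Secondary 11H56, 20D08, 20F55}
\maketitle

\section*{Introduction}

The symplectic symmetries of a K3 surface are governed by definite lattices of rank 24. Mukai \cite{Mu} embedded the finite groups of symplectic automorphisms in the Mathieu group $M_{23}$, and Kond\=o \cite{Ko} traced this to an action on a Niemeier lattice. Gaberdiel--Hohenegger--Volpato \cite{GHV} and Huybrechts \cite{Hu} treated sigma models and derived categories, where the Leech lattice and the Conway group $\Co$ appear; see also \cite{CHVZ}. The lattice arguments all begin by embedding the coinvariant lattice in a definite lattice. For a non-symplectic automorphism the coinvariant lattice is indefinite, and no such embedding exists.

Mirror symmetry suggests that non-symplectic automorphisms should be taken in pairs. The Berglund--H\"ubsch--Krawitz (BHK) construction associates to a K3 surface with equation $x^m+f=0$ another one of the same form, and each has an automorphism of order $m$. Their invariant lattices are mirror in the sense of Dolgachev \cite{Do}. This was proved for prime $m$ in \cite{ABS,CLPS}, for composite $m\neq4,8,12$ by Comparin and Priddis \cite{CP}, and for the last three orders in \cite{BCP}; see \cite{CK,BCDP} for later work. Hull, Isra\"el and Sarti \cite{HIS} noticed that the two automorphisms then combine into one isometry of the Mukai lattice, which they call a mirrored automorphism.

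The oldest examples come from Arnold's strange duality. For these, K.~Saito \cite{Sa} observed that the product of the two characteristic polynomials is always the characteristic polynomial of an element of $\Co$. Ebeling \cite{Eb} found more cases, called the connection mysterious, and pointed out the difficulty: the two operators act on lattices of different signature.

In this article we show that these operators are isomorphic, together with their lattices, over $\ZZ_p$ for every prime $p$. The reason is a general theorem on finite groups of isometries of the Mukai lattice which rotate two positive planes, such as the period planes of a surface and of its mirror. The group acts on a Niemeier lattice with the same $p$-adic completions exactly when the two rotations have the same kernel. A non-symplectic automorphism on its own never has this property, whereas a mirrored automorphism always does.

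There are three steps. First we change the signature of a hermitian form over a cyclotomic field without changing it at any finite place. Each plane contributes a sign to the product formula, and the two signs cancel. Next, if no root is orthogonal to the two planes, the resulting action on a Niemeier lattice is regular in the sense of Springer \cite{Sp}. Finally, under a condition on a trace, we use a regular eigenvector to construct an invariant Kneser neighbor without roots.

The use of hermitian forms to study isometries is standard (see \cite{BH}), and a change of sign relating one K3 sigma model to Conway moonshine appears in \cite{TW}. Our last step is an equivariant form of the holy construction of Conway and Sloane, in the version of Chenevier and Lannes \cite{CL}. It uses the relation between Coxeter elements and elements of order $h+1$, which goes back to Kostant (see \cite{Se}). The proofs need no computer.

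Section~\ref{s:back} collects the background. Section~\ref{s:mirror} introduces mirror pairs and states the main results, Theorems~\ref{t:groups} and~\ref{t:pairs}. They are proved in Section~\ref{s:methods}, apart from three explicit computations which are carried out in Section~\ref{s:ex}. That section also treats Arnold's strange duality.

\section{Background}\label{s:back}

\subsection{Lattice theory}
We follow \cite{Ni}. For an even lattice $L$ we write $A_L=L^*/L$ for the discriminant group, $q_L\colon A_L\to\QQ/2\ZZ$ for the discriminant form, and $L_p=L\otimes\ZZ_p$. The form $q_L$ determines the difference $t_+-t_-$ of the signature modulo 8. A \emph{root} is a vector of square $-2$. The \emph{Mukai lattice} $M$ is the even unimodular lattice of signature $(4,20)$. We write $\Phi_m$ for the $m$-th cyclotomic polynomial and $\mu_m$ for the group of $m$-th roots of unity.

\begin{defn}
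Two lattices $L,L'$ with an action of a finite group $\Gamma$ are \emph{locally isomorphic} if for every prime $p$ there is a $\Gamma$-equivariant isometry $L_p\cong L'_p$.
\end{defn}

In this case each element of $\Gamma$ has the same characteristic polynomial on $L$ and $L'$, and corresponding invariant and coinvariant lattices have the same discriminant forms. A characteristic polynomial $\prod(t^u-1)^{a(u)}$ is recorded by its \emph{Frame shape} $\prod u^{a(u)}$.

\subsection{K3 surfaces}\label{s:K3}
Let $\sigma$ be a purely non-symplectic automorphism of order $m\geq2$ of a K3 surface $X$. Let $S(\sigma)\subset H^2(X,\ZZ)$ be its invariant lattice and $T(\sigma)$ the orthogonal complement. Then $S(\sigma)$ contains an ample class, and $T(\sigma)\otimes\RR$ contains the period plane. The automorphism acts trivially on $A_{T(\sigma)}\cong A_{S(\sigma)}$, and this group is killed by $m$.

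A vector of $T(\sigma)$ orthogonal to $\ker\Phi_m(\sigma)$ is algebraic and orthogonal to an ample class. By Riemann--Roch, it is not a root.

\subsection{Niemeier lattices}\label{s:niem}
A \emph{Niemeier lattice} is a negative definite even unimodular lattice of rank 24. There are 24 of them, and they form one genus. The Leech lattice $\Lambda$ is the only one without roots, and $\Co=O(\Lambda)$.

For the following facts see \cite[Chapter 16, Table 16.1]{CS}. Let $N\not\cong\Lambda$ be a Niemeier lattice. Its root system has rank 24, and all components have the same Coxeter number $h$. We have $O(N)=\cW\rtimes\Delta$, where $\cW$ is the Weyl group and $\Delta$ is the stabilizer of a Weyl vector $\rho$. The odd values of $h$ are $3,5,7,9,13,25$, with root system $A_{h-1}^{24/(h-1)}$. The even values are $2,4,6,8,10,12,14,16,18,22,30,46$.

Put $p(8)=3$, $p(9)=19$, $p(14)=29$, and $p(h)=h+1$ for the other even values $h\geq4$. In each case $p(h)$ is an odd prime which does not divide $h\,|\Delta|$.

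\section{Mirror symmetry}\label{s:mirror}

\subsection{Mirror pairs}
\begin{defn}
Two K3 surfaces $(X,\sigma)$ and $(X^\vee,\sigma^\vee)$ with purely non-symplectic automorphisms of order $m$ form a \emph{mirror pair of order $m$} if $T(\sigma)\cong U\oplus S(\sigma^\vee)$.
\end{defn}

For a mirror pair we have $q_{T(\sigma)}\cong-q_{T(\sigma^\vee)}$. A choice of such an isomorphism, which we call a \emph{gluing}, realizes $T(\sigma)$ and $T(\sigma^\vee)$ as orthogonal complements of each other in $M$. Each automorphism extends to $M$ by the identity on the other lattice. The product $g=\sigma\sigma^\vee$ is the \emph{mirrored automorphism}. It has order $m$ and fixes no nonzero vector. By the Lefschetz formula,
\[
\tr g=e(X^\sigma)+e\big((X^\vee)^{\sigma^\vee}\big)-24 ,
\]
where $e$ denotes the Euler characteristic.

\subsection{BHK mirror symmetry}
Let $W=x_1^m+f(x_2,x_3,x_4)$ be an invertible polynomial whose weights add up to its degree. Let $G_W$ be its group of diagonal symmetries and $j_W$ the grading element, and let $\langle j_W\rangle\subseteq G\subseteq G_W\cap\SL_4(\CC)$. The minimal resolution $X_{W,G}$ of $(\{W=0\}\setminus0)/\CC^*G$ is a K3 surface. Multiplying $x_1$ by $e^{2\pi i/m}$ gives a purely non-symplectic automorphism $\sigma$.

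Transposing the exponent matrix gives $W^T=x_1^m+f^T$. The group $G_{W^T}$ is dual to $G_W$, and $G^T$ is the annihilator of $G$. By \cite{ABS,CLPS,CP,BCP}, the surfaces $X_{W,G}$ and $X_{W^T,G^T}$ with their automorphisms form a mirror pair. We call it a \emph{BHK pair}.

\subsection{Main theorems}
Let $\Gamma\subset O(M)$ be a finite group acting by rotations on two orthogonal positive definite planes $\Pi_1,\Pi_2\subset M\otimes\RR$. The rotations define characters $\chi_1,\chi_2\colon\Gamma\to\CC^*$. We call $\Gamma$ \emph{balanced} if $\ker\chi_1=\ker\chi_2$.

For a balanced group, write $\chi=\chi_1$ and let $m$ be its order. Call $g\in\Gamma$ a \emph{generating rotation} if $\chi(g)$ has order $m$. The subspace
\[
V=\{x\in M\otimes\QQ : \ker\chi\text{ fixes }x,\ \Phi_m(g)x=0\}
\]
does not depend on the generating rotation $g$, and $V\otimes\RR$ contains both planes. We call $\Gamma$ \emph{nonsingular} if no root of $M$ is orthogonal to $V$. This holds whenever no root is orthogonal to $\Pi_1\oplus\Pi_2$, which is the hypothesis used in \cite{GHV,Hu}. For example, it holds when $\Pi_1$ is the period plane of a K3 surface and $\Pi_2$ is the plane of a stability condition in Bridgeland's distinguished component \cite{Br}.

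\begin{thm}\label{t:groups}
Let $\Gamma\subset O(M)$ be a finite group rotating two orthogonal positive planes.
\begin{enumerate}
\item The lattice $M$ is locally isomorphic to a Niemeier lattice $N$ with an action of $\Gamma$ if and only if $\Gamma$ is balanced.
\item Suppose that $\Gamma$ is balanced and nonsingular, that $m\geq3$, and that some generating rotation has nonzero trace. Then $N$ can be chosen to be the Leech lattice, or else to have root system $A_{h-1}^{24/(h-1)}$ with $h$ odd and $m\mid2h$. In particular, if $m\notin\{3,5,6,7,9,10,13,14,18,26\}$, then $N$ can be chosen to be the Leech lattice, and $\Gamma\subset\Co$.
\end{enumerate}
\end{thm}

The hypothesis on the trace cannot be dropped (Example~\ref{ex:zero}). For mirrored automorphisms of negative trace no order has to be excluded.

\begin{thm}\label{t:pairs}
Let $g$ be the mirrored automorphism of a mirror pair of order $m$, for some gluing.
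\begin{enumerate}
\item $(M,g)$ is locally isomorphic to a Niemeier lattice with an isometry.
\item If $\langle g\rangle$ is nonsingular and $\tr g<0$, then $(M,g)$ is locally isomorphic to $(\Lambda,g')$ for some $g'\in\Co$.
\item The group $\langle g\rangle$ is nonsingular, for every gluing, if $m=2$ or if
\begin{equation}\tag{$*$}
A_{S(\sigma)}\text{ has no element $x$ of order two with }q_{S(\sigma)}(x)=1.
\end{equation}
\end{enumerate}
\end{thm}

In case (2), the lattices $U\oplus S(\sigma)$ and $U\oplus S(\sigma^\vee)$ are, at every prime, $g'$-stable orthogonal complements in the Leech lattice.

\begin{cor}\label{c:bhk}
The mirrored automorphism of a BHK pair is locally isomorphic to an automorphism of the Leech lattice whenever it is nonsingular. This is so for all BHK pairs of order $m\notin\{4,6,8,10,12,14,18\}$, and for those of any order which satisfy $(*)$.
\end{cor}

The same conclusion holds for all of Arnold's pairs (Example~\ref{ex:arnold}). We do not prove that the remaining BHK pairs have a nonsingular gluing, so for them only the Niemeier statement is unconditional.

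\section{Methods}\label{s:methods}

\subsection{Changing the signature}

\begin{prop}\label{p:sign}
If $\Gamma$ is balanced, then $M$ is locally isomorphic to a Niemeier lattice $N$. Moreover $N$ can be chosen so that $N\cap V'^\perp\cong M\cap V^\perp$, where $V'\subset N\otimes\QQ$ is defined in the same way as $V$.
\end{prop}

\begin{proof}
The space $V$ has positive index 4, and $V^\perp$ is negative definite. We first find a negative definite $\Gamma$-space $V'$ which is isomorphic to $V$ over every $\QQ_p$.

If $m\leq2$, then $\Gamma$ acts on $V$ by scalars. Changing four signs of a real quadratic form changes neither its determinant nor its Hasse invariant. So $V'$ exists by \cite[72:1]{OM}.

Let $m\geq3$. Put $E=\QQ(\mu_m)$, and let $E_0$ be its maximal real subfield. Then $V$ is an $E$-vector space, of dimension $k$ say, on which $\Gamma$ acts through $\chi$. Its bilinear form is $\Tr_{E/\QQ}B$ for a hermitian form $B$. Let $n_\tau$ be the positive index of $B$ at a real place $\tau$ of $E_0$. Then $\sum_\tau n_\tau=2$.

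Since this sum is even, there is $u\in E_0^*$ which has sign $(-1)^{n_\tau}$ at each $\tau$ and is a local norm from $E$ at all finite places \cite[71:19]{OM}. The hermitian form
\[
B'=\langle-1,\dots,-1,\,(-1)^{k-1}u\det B\rangle
\]
of rank $k$ is totally negative and has determinant $u\det B$. At a finite place, hermitian forms are classified by their rank and their determinant modulo norms. So we can take for $V'$ the space $E^k$ with the form $\Tr_{E/\QQ}B'$.

In both cases choose a $\Gamma$-stable lattice $L\subset V'$ of full rank and equivariant isometries $\varphi_p\colon V\otimes\QQ_p\to V'\otimes\QQ_p$. For almost all $p$, the lattices $(M\cap V)_p$ and $L_p$ are self-dual and $p\nmid2m$. They are then equivariantly isometric, and we choose $\varphi_p$ so as to match them. Hence there is a lattice $N\subset V'\oplus V^\perp$ with $N_p=(\varphi_p\oplus\mathrm{id})(M_p)$ for all $p$. It is even, unimodular, negative definite and $\Gamma$-stable. Finally $N\cap V^\perp=M\cap V^\perp$, because this holds at every prime.
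\end{proof}

\subsection{Regular eigenvectors}
When working with a Niemeier lattice or a root system we now reverse the sign of the form, so that roots have square 2. A complex vector is \emph{regular} if it is orthogonal to no root. Its stabilizer in the Weyl group is then trivial.

\begin{lem}\label{l:trace}
Let $R$ be an irreducible simply laced root system with Coxeter number $h$. Let $\gamma$ be an automorphism of $R$ with a regular eigenvector $z$ whose eigenvalue has order $m\geq3$. If $\tr\gamma\neq0$, then $m$ divides $\operatorname{lcm}(2,h)$.
\end{lem}

\begin{proof}
In type $A_{h-1}$ we have $\gamma=\pm w$ with $w\in S_h$, and $w$ multiplies $z$ by a root of unity of order $d\geq3$. The $h$ coordinates of $z$ are distinct, and a letter is fixed by $w$ exactly when its coordinate is zero. If there is such a letter, then $\tr\gamma=0$. Otherwise $\mu_d$ acts freely on the set of coordinates, so $d\mid h$.

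In type $D_n$, let $\gamma$ be a signed permutation. The squares of the coordinates $z_i$ are distinct, and $\gamma$ can preserve the $i$-th axis only if $z_i=0$. So if $\tr\gamma\neq0$, exactly one coordinate vanishes. Then $\mu_m$ acts freely on the $2n-2=h$ nonzero numbers $\pm z_i$.

There remain $E_6$, $E_7$, $E_8$, and the automorphisms of $D_4$ of order three modulo the Weyl group. By the tables in \cite[\S\S5--6]{Sp}, the characteristic polynomials of the regular elements with $m\nmid h$ are, up to the sign of $\gamma$,
\[
D_4:\ \Phi_{12};\qquad E_6:\ \Phi_1\Phi_2\Phi_8,\ \Phi_9;\qquad E_7:\ \Phi_1\Phi_7;\qquad E_8:\ \Phi_m^{8/\varphi(m)}\text{ with }4\mid m.
\]
All of them have trace zero.
\end{proof}

The next lemma adapts an argument of Springer from cyclic groups to finite groups.

\begin{lem}\label{l:springer}
Let $N$ be a Niemeier lattice with roots. Suppose that $\Gamma\subset O(N)$ has a regular eigenvector $z$, with character $\chi$ of order $m$. Let $v\in N\otimes\CC$ be such that the orbit $\cW v$ is stable under $\Gamma$ and under $\mu_m$. Then $\cW v$ contains an eigenvector of $\Gamma$ with character $\chi$.
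\end{lem}

\begin{proof}
Let $\Gamma$ act on $N\otimes\CC$ by $x\mapsto\chi(\gamma)^{-1}\gamma x$, and let $Y$ be the fixed subspace. This action descends along the finite quotient map $\pi\colon N\otimes\CC\to(N\otimes\CC)/\cW\cong\CC^{24}$. The fixed locus $Z$ in the quotient is smooth. It is connected, because it is stable under the contracting action of $\CC^*$. Hence $Z$ is irreducible.

Since $\pi$ is \'etale at $z\in Y$, we have $\dim Z=\dim Y$. Therefore the closed subset $\pi(Y)\subset Z$ is all of $Z$. By hypothesis $\pi(v)\in Z$.
\end{proof}

\subsection{Invariant neighbors}
Let $N$ have Coxeter number $h$, with $h\geq4$ even or $h=9$. Put $p=p(h)$ and $\cO=\ZZ_p[\omega]$, where $\omega$ is a primitive $h$-th root of unity. Then $\cO=\ZZ_p$, except for $h=8$, when $\cO$ is the unramified quadratic extension of $\ZZ_3$. Fix an embedding $\cO\subset\CC$, and write $\Tr$ for the trace from $\cO$ to $\ZZ_p$.

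Call $v\in N\otimes\cO$ \emph{admissible} if $\omega v\in\cW v$ and $(v,\alpha)$ is a unit for every root $\alpha$. For such a vector put $L=\Tr(\cO v)\subset N_p$.

Some element of $\cW$ multiplies $v$ by $\omega$, and for $h=8$ it multiplies the Galois conjugate of $v$ by $\omega^3$. These eigenvalues are distinct modulo $p$, and no product of two of them is 1. Hence $L$ is primitive and totally isotropic, of rank $[\cO:\ZZ_p]$. Define a lattice $N(v)\subset N\otimes\QQ$, equal to $N$ away from $p$, by
\[
N(v)_p=\{y\in N_p:(y,v)\in p\cO\}+p^{-1}L .
\]

\begin{lem}\label{l:neighbor}
Let $v$ be admissible.
\begin{enumerate}
\item $N(v)$ is a Niemeier lattice. If $\Gamma\subset O(N)$ has order prime to $p$ and preserves $\cO v$, then $N(v)$ is $\Gamma$-stable and locally isomorphic to $N$.
\item If $N(v)$ has a root, then there is $x\in N$ such that $(x,x)=2p^2$, $(x,v)\in p^2\cO$, and $x$ reduces to a nonzero element of $L/pL$.
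\end{enumerate}
\end{lem}

\begin{proof}
Choose a $\Gamma$-stable complement $L'$ to $L^\perp$ in $N_p$. It is in perfect duality with $L$. Define $\psi\colon L'\to L$ by $(\psi a,b)=(a,b)$ for $a,b\in L'$. After replacing $L'$ by $(1-\psi/2)L'$, we may assume that it is totally isotropic. Then
\[
N_p=(L\oplus L')\perp K,\qquad N(v)_p=(p^{-1}L\oplus pL')\perp K ,
\]
and multiplication by $p^{-1}$, $p$, $1$ on the three summands is an equivariant isometry. This proves (1).

For (2), let $x$ be $p$ times the root. Every vector of $N(v)$ pairs with $v$ into $p\cO$. If $x\in pN$, then $x/p$ is a root of $N$ whose product with $v$ is not a unit, which is excluded.
\end{proof}

\begin{prop}\label{p:leech}
There is an admissible $v$ such that $N(v)\cong\Lambda$. If $h$ is even, it can be chosen so that $\cW v$ is stable under $O(N)$.
\end{prop}

\begin{proof}
The cases $h=8,14,9$ are Examples~\ref{ex:8}, \ref{ex:14} and~\ref{ex:9}. So let $p=h+1$.

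The index of the root lattice $Q$ in $Q^*$ is prime to $p$, so $N/pN=Q/pQ$. In each component, the weights in the open fundamental alcove dilated by $p$ are the Weyl vector and its translates by the minuscule weights. Exactly one of them lies in the root lattice. Therefore $\cW$ acts simply transitively on the elements of $N/pN$ which are orthogonal to no root modulo $p$.

The class of $\rho$ is such an element, since the heights of positive roots lie between 1 and $h-1$. So for each $\lambda\in\FF_p^*$ there is a unique $w_\lambda\in\cW$ with $w_\lambda\rho\equiv\lambda\rho$. By uniqueness, $\lambda\mapsto w_\lambda$ is a homomorphism whose image commutes with $\Delta$.

The group $\Delta\times\FF_p^*$ has order prime to $p$. Hence $\rho$ modulo $p$ lifts to a vector $v\in N_p$ which is fixed by $\Delta$, and which $w_\lambda$ multiplies by the root of unity lifting $\lambda$. This vector is admissible, and $\cW v$ is stable under $O(N)$. The lattice $N(v)$ is the Kneser $(h+1)$-neighbor of $N$ defined by the Weyl vector. This neighbor is the Leech lattice by \cite[\S III.4.2]{CL}.
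\end{proof}

\begin{rem}
For even $h\geq4$, the elements of $O(N)$ which multiply $v$ by an element of $\mu_h$ form a group of order $h\,|\Delta|$. It contains a Coxeter element and acts on $N(v)\cong\Lambda$. For these $h$, this explains the observations on Coxeter Frame shapes and their centralizers in $\Co$ recorded in \cite{CDH}.
\end{rem}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t:groups}]
One direction of (1) is Proposition~\ref{p:sign}. For the other, suppose that $\gamma\in\Gamma$ is trivial on exactly one of the two planes. Then $M^\gamma$ has signature $(2,r-2)$ for some $r$. If $M$ were locally isomorphic to a negative definite $N$, then $N^\gamma$ would have signature $(0,r)$ and the same discriminant form. This is impossible, since $4-r\not\equiv-r\pmod8$.

For (2), take $N$ from Proposition~\ref{p:sign} and suppose that it has roots. None of them is orthogonal to $V'$. The space $V'\otimes\CC$ is the sum of the Galois conjugates of the $\chi$-eigenspace, and roots are rational. So no root is orthogonal to this eigenspace, and $\Gamma$ has a regular eigenvector with character $\chi$.

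A generating rotation of nonzero trace preserves some component of the root system on which its trace is nonzero. Lemma~\ref{l:trace} gives $m\mid\operatorname{lcm}(2,h)$. If $h$ is odd we are in the second alternative. Since $\dim V\geq2\varphi(m)$, the values $m=25,50$ do not occur, and this leaves the list in the statement.

Let $h$ be even. Then $m\mid h$ and $h\geq4$. The group $\ker\chi$ fixes a regular vector, so it meets $\cW$ trivially and embeds in $\Delta$. Thus $|\Gamma|$ is prime to $p(h)$. Take $v$ from Proposition~\ref{p:leech}. By Lemma~\ref{l:springer}, some $wv$ with $w\in\cW$ is an eigenvector of $\Gamma$. By Lemma~\ref{l:neighbor}, $N$ is locally isomorphic to $N(wv)=wN(v)\cong\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pairs}]
The element $g$ rotates both period planes by primitive $m$-th roots of unity. So $\langle g\rangle$ is balanced, which gives (1). If $m=2$, then $g=-1$ and $V=M\otimes\QQ$. In this case (3) is clear, and (2) holds because the Niemeier lattices form one genus. Let $m\geq3$.

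(2) By the previous proof we may assume that $N$ has root system $A_{h-1}^{24/(h-1)}$ with $h$ odd, and that $g$ has a regular eigenvector with eigenvalue of order $m$. On some stable component $g=\pm w$ has negative trace. Since $w$ fixes at most one letter, $\tr(-w)\geq0$, so the sign is $+$. As $g$ fixes no nonzero vector, $w$ is an $h$-cycle, and regularity gives $m=h$. Thus $m\in\{3,5,7,9,13\}$.

Let $m=9$. Since $g$ has odd order and preserves one of the three components, it preserves each of them and lies in $\cW$. We conclude as before from Proposition~\ref{p:leech} and Lemmas~\ref{l:springer} and~\ref{l:neighbor}.

Let $m$ be prime. Then $\Co$ has an element of order $m$ without nonzero fixed vectors \cite{TK}. So $N$ and $\Lambda$ are hermitian lattices of the same rank over $\ZZ[\mu_m]$, both self-dual for the trace form. At primes other than $m$ they are unimodular over an unramified algebra, hence isometric. At $m$ they are modular of the same scale, namely the inverse different, which has odd valuation $2-m$. Such lattices are sums of hyperbolic planes \cite[Proposition 8.1]{Ja}, so they are again isometric.

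(3) Suppose that $\delta\in M\cap V^\perp$ is a root. Write $\langle\ ,\ \rangle$ for minus the bilinear form on $V^\perp$, and write $\delta=\delta_1+\delta_2$ with $\delta_1\in T(\sigma)^*$ and $\delta_2\in T(\sigma^\vee)^*$. By Section~\ref{s:K3}, neither $T(\sigma)\cap V^\perp$ nor $T(\sigma^\vee)\cap V^\perp$ has a root. In particular $\delta_1$ and $\delta_2$ are nonzero.

Let $a\geq2$ be the length of the $\sigma$-orbit of $\delta$. For $0<k<a$, the vector $\delta-\sigma^k\delta$ is a nonzero element of $T(\sigma)\cap V^\perp$. Its norm is at least 4, so $\langle\delta,\sigma^k\delta\rangle\leq0$. The orbit has sum $a\delta_2$, and therefore
\[
a\langle\delta_2,\delta_2\rangle=\sum_{k=0}^{a-1}\langle\delta,\sigma^k\delta\rangle\leq2 .
\]
Thus $\langle\delta_2,\delta_2\rangle\leq1$, and by symmetry $\langle\delta_1,\delta_1\rangle\leq1$. These norms add up to 2, so both are 1 and $a=2$. Then $2\delta_1=\delta-\sigma\delta\in T(\sigma)$, and the class of $\delta_1$ contradicts $(*)$.
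\end{proof}

\subsection{The trace for BHK pairs}
The following lemma is a form of Saito's duality. We deduce it from a theorem of Ebeling and Gusein-Zade; compare also \cite{CK}.

\begin{lem}\label{l:saito}
For a BHK pair, the Frame shape $\prod_{u\mid m}u^{a(u)}$ of $g$ satisfies $a(u)=-a(m/u)$. In particular $\tr g<0$.
\end{lem}

\begin{proof}
Let $H\subset G_f$ be the subgroup of $G$ acting trivially on $x_1$. Let $H'$ and $j$ be the images of $G$ and $j_W$ in $G_f$. Then $H'/H$ is cyclic of order $m$, generated by $j$. For the mirror, the roles of $H\subset H'$ are played by the annihilators $H'^T\subset H^T$ in $G_{f^T}$.

Put $F=\{f=-1\}$. The part of $X_{W,G}$ where $x_1\neq0$ is the minimal resolution of $F/H$, and $\sigma$ acts on it as $j^{-1}$. All the quotient singularities are of type $A$, and $\sigma$ commutes with their local groups. So a power of $\sigma$ which fixes a singular point preserves each exceptional curve over it. In particular the contribution of $\{x_1=0\}$ to the Lefschetz number of $\sigma^k$ does not depend on $k$. The exceptional curves over a point of $F/H$ are as many as the nontrivial elements of its stabilizer, so the rest contributes $\sum_{\gamma\in H}e\big((F^\gamma/H)^{j^k}\big)$. Hence, up to a constant independent of $k$, the trace of $\sigma^k$ on $T(\sigma)$ is
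\[
\ell(k)=\frac1{|H|}\sum_{\gamma,\gamma'\in H}\Big(e\big(F^{\langle\gamma,j^k\gamma'\rangle}\big)-1\Big).
\]

Write the equivariant Euler characteristic of $F$, minus that of a point, as $\sum_K s_K[G_f/K]$ in the Burnside ring of $G_f$. The theorem of \cite{EG} says that the corresponding element for $f^T$ is $-\sum_Ks_K[G_{f^T}/K^T]$. Put
\[
u_K=[KH':KH],\qquad c_K=|G_f/KH|\cdot|K\cap H| .
\]
The orbit $G_f/K$ contributes $c_K$ to $\ell(k)$ if $u_K\mid k$, and 0 otherwise. On the mirror side,
\[
u_{K^T}=[K\cap H':K\cap H]=m/u_K,\qquad c_{K^T}=|K\cap H'|\cdot|G_f/KH'|=c_K\,u_{K^T}/u_K .
\]
With $b(u)=\sum_{u_K=u}s_Kc_K/u$, and $u$ running over the divisors of $m$, we obtain
\[
\tr g^k=\sum_{u\mid k}u\,\big(b(u)-b(m/u)\big)+\text{constant}.
\]
Both the trace and the sum have average zero over $k\in\ZZ/m\ZZ$, so the constant vanishes. Hence $a(u)=b(u)-b(m/u)$. Finally $\tr g=a(1)=-a(m)$, and $a(m)>0$ is the multiplicity of $\Phi_m$ in the characteristic polynomial.
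\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:bhk}]
The first statement follows from Lemma~\ref{l:saito} and Theorem~\ref{t:pairs}. If $m$ is odd, then $A_{S(\sigma)}$ has odd order and $(*)$ holds. By the tables of \cite{CP}, the even orders $m>2$ outside the given set are $16,20,22,24,30,42$. In these cases the 2-part of the discriminant form is trivial, or is a form on $\ZZ/2\ZZ$ or $\ZZ/8\ZZ$, or is $\langle\frac12\rangle\oplus\langle-\frac12\rangle$. Its values on elements of order two lie in $\{0,\pm\frac12\}$, so $(*)$ holds.
\end{proof}

\section{Examples}\label{s:ex}
The first three examples complete the proof of Proposition~\ref{p:leech}. In each of them we show that no vector $x$ as in Lemma~\ref{l:neighbor}(2) exists. We use the standard coordinates of $A_n$ and $D_n$, and the glue codes of \cite[Table 16.1]{CS}. A vector of $A_n^*$ is the projection of some $y\in\ZZ^{n+1}$. Its norm is $\sum y_i^2-(\sum y_i)^2/(n+1)$, and its glue class is $\sum y_i$ modulo $n+1$, up to a sign convention which plays no role.

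\begin{ex}\label{ex:8}
Let $h=8$ and $p=3$. The root system is $A_7^2D_5^2$, and the glue words are $(a+b,\,a-b,\,a+2b,\,2a+b)\in(\ZZ/8\ZZ)^2\times(\ZZ/4\ZZ)^2$. Let $v$ have components $(1,\omega,\dots,\omega^7)$ in each $A_7$ and $(1,\omega,\omega^2,\omega^3,0)$ in each $D_5$. Then $v$ is admissible and $\cW v$ is stable under $O(N)$.

The element of $\cW$ which multiplies $v$ by $\omega$ permutes the nonzero elements of $L/3L$ transitively. So we may assume $x\equiv\Tr v\pmod3$. Modulo 3, each $A_7$ component of $\Tr v$ has three entries $1$, three entries $-1$, and zeros at the two places $\pm\omega^2$. Each $D_5$ component is $(-1,t,0,t,0)$ with $t=\pm1$. The least possible norms of the components of $x$ are as follows.
\[
\begin{array}{c|ccccc}
\text{class in }A_7^*/A_7&0&\pm1&\pm2&\pm3&4\\\hline
\text{norm}&6&63/8&15/2&39/8&6
\end{array}
\qquad
\begin{array}{c|ccc}
\text{class in }D_5^*/D_5&0&\pm1&2\\\hline
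\text{norm}&6&21/4&3
\end{array}
\]

We need $(x,x)=18$. If $a$ and $b$ are odd, the norm is at least $12+21/2$. If $a+b$ is odd, it is at least $39/4+21/4+3=18$. If $a$ and $b$ are even, it is at least $6+6+3+3=18$, and equality forces $a\equiv b\equiv2\pmod4$. So all four components are minimal. Up to order, their classes are $(\pm3,\pm3,\pm1,2)$ or $(0,4,2,2)$.

Now write $\cO=\ZZ_3\oplus\ZZ_3\omega^2$. The minimal vectors of the classes $0,\pm3$ of $A_7$ and $2$ of $D_5$ have a Galois invariant product with $v$, so they contribute an element of $\ZZ_3$ to $(x,v)$. In both cases exactly one component is left.
\begin{itemize}
\item If it has class 4 in $A_7$, its entries at $\pm\omega^2$ differ by 3.
\item If it has class $\pm1$ in $D_5$, it is $\frac12(1,-t,\pm3,-t,\pm3)$.
\end{itemize}
Hence the coefficient of $\omega^2$ in $(x,v)$ is $\pm3$ or $\pm3/2$, and $(x,v)\notin9\cO$.
\end{ex}

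\begin{ex}\label{ex:14}
Let $h=14$ and $p=29$. The root system is $D_8^3$. Write $\mathsf 0$, $\mathsf v$, $\mathsf s$ for the zero class, the vector class, and either spinor class. Up to order, the glue words have the types $\mathsf{000}$, $\mathsf{svv}$, $\mathsf{0ss}$, $\mathsf{sss}$. Let each component of $v$ be $(1,\omega,\dots,\omega^6,0)$. Again $v$ is admissible and $\cW v$ is stable under $O(N)$.

The powers of $\omega$ reduce to the squares modulo 29. Up to $\cW$, the three components of $x$ are therefore all congruent to
\[
(1,4,5,6,7,9,13,0)\qquad\text{or all to}\qquad(2,3,8,10,11,12,14,0).
\]
Their norms, divided by 29, must add up to 58. In the second case each is at least 22 for integral coordinates and at least 20 for half-integral ones, so the sum is too large.

In the first case, replacing a coordinate $c$ by $c-29$ adds $29-2c$, and replacing $c-\frac{29}2$ by $c+\frac{29}2$ adds $2c$. The possible values are thus
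\[
\mathsf 0:\ 16,\ 24,\ \geq28;\qquad\mathsf v:\ 13,\ \geq27;\qquad\mathsf s:\ 26,\ 28,\ \geq34 .
\]
The only sums below 60 are 48 and 56 for $\mathsf{000}$, and 52 and 54 for $\mathsf{svv}$.
\end{ex}

\begin{ex}\label{ex:9}
Let $h=9$ and $p=19$. The root system is $A_8^3$. The 27 glue words are the triples $(a,b,c)\in(\ZZ/9\ZZ)^3$ with $a\equiv b\equiv c\pmod3$ and $a+b+c=6a$. Take $v=(u,u,-u)$ with $u=(1,\omega,\dots,\omega^8)$.

Since $\FF_{19}^*=\pm\mu_9$, we may assume that $x=(x_1,x_2,-x_3)$, where each $x_i$ is the projection of a vector congruent modulo 19 to
\[
y=(1,4,5,6,7,9,11,16,17).
\]
The classes of the $x_i$ are $(a,b,-c)$, and the numbers $n_i=9(x_i,x_i)/19$ must add up to 342. The minimal vector of each class is obtained by adding 19 to the smallest few entries of $y$. This gives
\[
\begin{array}{c|ccccccccc}
\text{class}&0&1&2&3&4&5&6&7&8\\\hline
\text{least }n_i&144&116&86&108&110&128&162&176&170
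\end{array}
\]

Up to order, only three triples $(a,b,-c)$ have least sum at most 342. They are $(4,4,2)$, $(2,2,1)$ and $(5,2,4)$, and they fall short by 36, 54 and 18 respectively.

Raising an entry $r$ of a minimal vector by 19 and lowering an entry $s$ by 19 adds $18(19+r-s)$ to $n_i$. Several such moves add at least the sum of these amounts. So the least increase is 90 in class 2 and 54 in classes 4 and 5, while in class 1 an increase is 36 or at least 72. None of the three triples can reach exactly 342.
\end{ex}

\begin{ex}[Arnold's strange duality]\label{ex:arnold}
Let $f$ be the quasihomogeneous equation, of degree $m$, of one of the fourteen exceptional unimodal singularities. Its Milnor fiber compactifies to the K3 surface $x_1^m+f=0$. Here $T(\sigma)$ is the Milnor lattice, and a generator of $\langle\sigma\rangle$ acts on it as the monodromy $c$. By the interpretation of Pinkham and Dolgachev--Nikulin, strangely dual singularities give a mirror pair (see \cite[\S1]{Eb}). Each monodromy has trace $-1$, so $g=c\oplus c^\vee$ has trace $-2$.

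Table~\ref{tab}, compiled from \cite{Eb} and \cite{CP}, shows that $(*)$ always holds. So Theorem~\ref{t:pairs} applies: there is $g'\in\Co$ such that, at every prime, the sum of the two Milnor lattices with $c\oplus c^\vee$ is isomorphic to a $g'$-stable sublattice of finite index of the Leech lattice. Taking characteristic polynomials gives Saito's observation.
\end{ex}

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c|l}
Pair&$m$&$|A_{S(\sigma)}|$&$q$ on elements of order 2&Frame shape of $g$\\\hline
$E_{12}$&42&1&--&$2^23^27^242^2/1^26^214^221^2$\\
$E_{13},Z_{11}$&30&2&$\pm\frac12$&$2^2\cdot3\cdot5\cdot30^2/1^2\cdot6\cdot10\cdot15^2$\\
$E_{14},Q_{10}$&24&3&--&$2\cdot3^2\cdot4\cdot24^2/1^2\cdot6\cdot8^2\cdot12$\\
$Z_{12}$&22&4&$0,\pm\frac12$&$2^222^2/1^211^2$\\
$W_{12}$&20&5&--&$2^25^220^2/1^24^210^2$\\
$Z_{13},Q_{11}$&18&6&$\pm\frac12$&$2\cdot3\cdot18^2/1^2\cdot6\cdot9$\\
$W_{13},S_{11}$&16&8&$0$&$2\cdot16^2/1^2\cdot8$\\
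$Q_{12}$&15&9&--&$3^215^2/1^25^2$\\
$S_{12}$&13&13&--&$13^2/1^2$\\
$U_{12}$&12&16&$0$&$4^212^2/1^23^2$
\end{tabular}
\medskip
\caption{Arnold's strange duality}\label{tab}
\end{table}

\begin{ex}[Trace zero]\label{ex:zero}
The proof of Proposition~\ref{p:sign} can be run backwards. Let $\Gamma$ act on a Niemeier lattice, with a character $\chi$ of order $m\geq3$ and multiplicity at least two. Changing two signs of the hermitian form at one real place gives a locally isomorphic balanced action on $M$. It is nonsingular if the $\chi$-eigenspace contains a regular vector. In particular, every subgroup of $\Co$ with such a character arises from a nonsingular action on $M$.

Now take $E_8^3$ with $g(x,y,z)=(y,z,wx)$, where $w$ has characteristic polynomial $\Phi_{12}^2$. Then $g$ has characteristic polynomial $\Phi_{36}^2$, and we obtain a balanced nonsingular group with $m=36$ whose generating rotations have trace zero. The Frame shape of $g^4$ is $9^4/3^4$, which does not occur in $\Co$ by \cite{TK}. So Theorem~\ref{t:groups}(2) fails without the hypothesis on the trace.
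\end{ex}

\begin{thebibliography}{99}
\bibitem{ABS} M.~Artebani, S.~Boissi\`ere, A.~Sarti, \emph{The Berglund--H\"ubsch--Chiodo--Ruan mirror symmetry for K3 surfaces}, J. Math. Pures Appl. 102 (2014).
\bibitem{BCDP} A.~Barrett, A.~Clayton, B.~DeVries, N.~Priddis, \emph{K3 surfaces and BHK mirror symmetry: a counterexample}, arXiv:2611.15986.
\bibitem{BCP} C.~J.~Bott, P.~Comparin, N.~Priddis, \emph{Mirror symmetry for K3 surfaces}, Geom. Dedicata 212 (2021).
\bibitem{BH} S.~Brandhorst, T.~Hofmann, \emph{Finite subgroups of automorphisms of K3 surfaces}, Forum Math. Sigma 11 (2023).
\bibitem{Br} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).
\bibitem{CL} G.~Chenevier, J.~Lannes, \emph{Formes automorphes et voisins de Kneser des r\'eseaux de Niemeier}, arXiv:1409.7616; English version, \emph{Automorphic forms and even unimodular lattices}, Springer, 2019.
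\bibitem{CDH} M.~Cheng, J.~Duncan, J.~Harvey, \emph{Umbral moonshine and the Niemeier lattices}, Res. Math. Sci. 1 (2014).
\bibitem{CHVZ} M.~Cheng, S.~Harrison, R.~Volpato, M.~Zimet, \emph{K3 string theory, lattices and moonshine}, Res. Math. Sci. 5 (2018).
\bibitem{CK} A.~Chiodo, E.~Kalashnikov, \emph{Mirror symmetry and automorphisms}, arXiv:1907.11785.
\bibitem{CLPS} P.~Comparin, C.~Lyons, N.~Priddis, R.~Suggs, \emph{The mirror symmetry of K3 surfaces with non-symplectic automorphisms of prime order}, Adv. Theor. Math. Phys. 18 (2014).
\bibitem{CP} P.~Comparin, N.~Priddis, \emph{BHK mirror symmetry for K3 surfaces with non-symplectic automorphism}, J. Math. Soc. Japan 73 (2021).
\bibitem{CS} J.~H.~Conway, N.~J.~A.~Sloane, \emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.
\bibitem{Do} I.~Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. 81 (1996).
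\bibitem{Eb} W.~Ebeling, \emph{Strange duality, mirror symmetry, and the Leech lattice}, arXiv:alg-geom/9612010.
\bibitem{EG} W.~Ebeling, S.~M.~Gusein-Zade, \emph{Saito duality between Burnside rings for invertible polynomials}, Bull. Lond. Math. Soc. 44 (2012).
\bibitem{GHV} M.~Gaberdiel, S.~Hohenegger, R.~Volpato, \emph{Symmetries of K3 sigma models}, Commun. Number Theory Phys. 6 (2012).
\bibitem{HIS} C.~Hull, D.~Isra\"el, A.~Sarti, \emph{Non-geometric Calabi--Yau backgrounds and K3 automorphisms}, arXiv:1710.00853.
\bibitem{Hu} D.~Huybrechts, \emph{On derived categories of K3 surfaces, symplectic automorphisms and the Conway group}, arXiv:1309.6528.
\bibitem{Ja} R.~Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. 84 (1962).
\bibitem{Ko} S.~Kond\=o, \emph{Niemeier lattices, Mathieu groups, and finite groups of symplectic automorphisms of K3 surfaces}, Duke Math. J. 92 (1998).
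\bibitem{TK} T.~Kondo, \emph{The automorphism group of Leech lattice and elliptic modular functions}, J. Math. Soc. Japan 37 (1985).
\bibitem{Mu} S.~Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. 94 (1988).
\bibitem{Ni} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).
\bibitem{OM} O.~T.~O'Meara, \emph{Introduction to quadratic forms}, Springer, 1963.
\bibitem{Sa} K.~Saito, \emph{Duality for regular systems of weights}, Asian J. Math. 2 (1998).
\bibitem{Se} J.-P.~Serre, \emph{Exemples de plongements des groupes $\mathrm{PSL}_2(\FF_p)$ dans des groupes de Lie simples}, Invent. Math. 124 (1996).
\bibitem{Sp} T.~A.~Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974).
\bibitem{TW} A.~Taormina, K.~Wendland, \emph{The Conway moonshine module is a reflected K3 theory}, arXiv:1704.03813.
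\end{thebibliography}

\end{document}
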